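# KOBAYASHI HYPERBOLIC NUMERICAL GODEAUX SURFACES OF EVERY TORSION TYPE

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Minimal complex surfaces of general type with $p_g=0$ and $K^2=1$ are called numerical Godeaux surfaces. Their algebraic fundamental group is cyclic of order at most five (**[M]**, **[R]**). The first simply connected examples, due to Barlow **[Ba]**, contain $(-2)$-curves, which can be removed by a deformation **[CL]**. Dolgachev and Werner **[DW]** proved that the Craighero–Gattazzo surface has ample canonical class. Their proof that it is simply connected had a gap, and the assertion was established by Rana, Tevelev and Urzúa **[RTU]**. An eight-dimensional family of simply connected examples was constructed by Schreyer and Stenger **[SS]**.

Ampleness of $K$ excludes only the $(-2)$-curves, and the Craighero–Gattazzo surface still contains rational and elliptic curves. Here we exclude all *entire curves*, that is, all nonconstant holomorphic maps from $\mathbb C$. By Brody's theorem **[Br]** this is equivalent to Kobayashi hyperbolicity. We do so for each of the five groups.

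**Theorem.** *For each $m=1,2,3,4,5$ there is a Kobayashi hyperbolic numerical Godeaux surface with topological fundamental group $\mathbb Z/m\mathbb Z$. In particular, there is a simply connected one.*

Guo, Hou and Xie **[GHX]** have recently announced the Green–Griffiths–Lang conjecture for surfaces. This reduces the hyperbolicity of a surface of general type to the absence of rational and elliptic curves. We know of no Godeaux surface in the literature, with any torsion group, that has been shown to have no such curves. Our proof is independent of **[GHX]**, which is used only in Corollary 7.2, to pass from examples to very general surfaces.

Our surfaces are smoothings of the stable surfaces of type $(E_+)$ of Franciosi, Pardini and Rollenske **[FPR]**. Smoothability was proved by Fantechi, Franciosi and Pardini **[FFP]**. We redo the construction in Sections 2 and 3 because we need a particular semistable model.

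Taking limits of Brody curves in a degeneration is the method of Shiffman and Zaidenberg **[SZ]** and Duval **[Du]**. It does not apply directly here, since the limit surface is covered by rational curves and its double curve is elliptic. Section 4 excludes the limit curves which are transverse to the rulings. Sections 5 and 6 deal with the rulings and the double curve.

"Very general" means outside a countable union of proper closed subvarieties. We write $\mathbb D(\zeta,r)$ for a disc in $\mathbb C$, and $\mathbb D$ for the unit disc.

## 2. The ruled surface

Let $E=\mathbb C/\Lambda$ be an elliptic curve with flat coordinate $u$, and let $Z$ be its symmetric square. The sum $a:Z\to E$ is a $\mathbb P^1$-bundle, with fibre $F$. The curves $C_\xi=\{\{\xi,\eta\}:\eta\in E\}$ are sections. They are pairwise linearly inequivalent, and they are the only curves in their numerical class $C$. We have $C^2=C\cdot F=1$ and $K_Z\equiv-2C+F$. The nef cone is spanned by $F$ and $2C-F$.

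For a point $\kappa$ of order two put
$$\Gamma_1=C_0,\qquad \Gamma_2=\{\{\xi,\xi+\kappa\}:\xi\in E\}\equiv 2C-F.$$
The curve $\Gamma_2$ is an étale bisection of $a$. It supports a double fibre of the elliptic fibration $\{\xi,\eta\}\mapsto\pm(\xi-\eta)$. The two curves meet transversally at the single point $\{0,\kappa\}$, so $B_0=\Gamma_1+\Gamma_2$ is a stable curve of genus two.

Fix $m\in\{1,\dots,5\}$, and let $\varphi$ be a root of
$$\varphi^2-(3-m)\varphi+2=0.\tag{2.1}$$
It is not real, and $|\varphi|=\sqrt2$. Take $\Lambda=\mathbb Z[\varphi]$, and choose $\kappa$ so that the cover $\Gamma_2\to E$ corresponds to $\varphi\Lambda\subset\Lambda$. With the node and its image as origins, there is an isomorphism $\theta:\Gamma_1\to\Gamma_2$ with $a\theta=\varphi a$. It defines an involution $\tau_0$ of $B_0$ exchanging the components.

**Lemma 2.1.** *The triple $(Z,B_0,\tau_0)$ deforms in a family $(Z_\lambda,B_\lambda,\tau_\lambda)$, $\lambda\in\mathbb D$, where $Z_\lambda$ is the symmetric square of an elliptic curve and $B_\lambda\subset Z_\lambda$ is smooth for $\lambda\ne0$.*

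*Proof.* Since $B_0-K_Z$ is ample, $|B_0|$ is a pencil. Varying $E$ as well, we get a two-parameter deformation of $(Z,B_0)$. In the deformation space of $B_0$, the involution extends along a hypersurface. Its preimage in our parameter space has positive dimension. It suffices to show that $B_0$ is an isolated singular member of this preimage.

A singular curve near $B_0$ is the union of a section and an étale bisection. If they are isomorphic, then $E$ has an endomorphism of degree two, so $E$ has not moved. The bisection lies in a fibre of the elliptic fibration, so it is $\Gamma_2$. The section is then linearly equivalent to $\Gamma_1$, hence equal to it. ∎

Near the node we choose coordinates $x,y$ on $Z_\lambda$, holomorphic in $\lambda$, such that
$$B_\lambda=\{xy=q(\lambda)\},\qquad \tau_\lambda(x,y)=(y,x),\qquad u|_{\lambda=0}=x+\varphi y+\cdots.\tag{2.2}$$
For $\lambda\neq0$ we usually drop the index. The involution $\tau$ has two fixed points $r_1,r_2=\pm(\sqrt q,\sqrt q)$. Thus $B$ has two maps to elliptic curves,
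$$\pi=a|_B:B\to E,\qquad \rho:B\to D=B/\tau,$$
of degrees three and two. Let $du$ and $dz$ be the pull-backs to $B$ of the holomorphic forms of $E$ and $D$. Both $B$ and $K_Z+B\equiv C$ are ample, and $B^2=3$.

**Lemma 2.2.** *For small $\lambda\ne0$ the following hold.*

*(i) The form $du$ is not an eigenvector of $\tau$.*

*(ii) Exactly two fibres of $a$ are tangent to $B$. They contain four points of $B$, and $\tau$ carries these points outside both fibres.*

*(iii) The fibres through $r_1$ and $r_2$ are distinct and transverse to $B$.*

*Proof.* At $\lambda=0$ the ratio $\tau^*du/du$ is $\varphi$ on $\Gamma_1$ and $\varphi^{-1}$ on $\Gamma_2$. This gives (i).

Normalize $u$ to vanish at $x=y=0$. To leading order, the ramification points of $\pi$ are $\pm(\sqrt{\varphi q},\sqrt{q/\varphi})$, with $u=\pm2\varphi\sqrt{q/\varphi}$. At their images under $\tau$ we have $u=\pm(1+\varphi^2)\sqrt{q/\varphi}$, and $1+\varphi^2\ne\pm2\varphi$. The other two points of the tangent fibres tend to a point of $\Gamma_2$ other than the node. Their images tend to a point of $\Gamma_1$ outside the fibre through the node. This proves (ii).

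Finally, $u(r_i)$ is $\pm(1+\varphi)\sqrt q$ to leading order, and by (ii) a fixed point of $\tau$ cannot lie on a tangent fibre. ∎

An *étale section* of $Z$ is a section $S$ of $Z'=Z\times_EE'$, where $E'\to E$ is a connected finite étale cover. A prime will denote pull-back to $Z'$. If $n=\deg(E'/E)$ and $d=S\cdot C'>0$, then
$$S\cdot B'=3d-n,\qquad S^2=2d-n.\tag{2.3}$$

**Lemma 2.3.** *For all but countably many small $\lambda$, no étale section meets $B'$ only over $r_1,r_2$ and with even multiplicity at every point.*

*Proof.* Fix $d$ and the subgroup of $\pi_1(E)$ defining $E'$. The sections in question form an analytic space which is proper over the punctured disc. Indeed, a limit cannot acquire a fibre, since every fibre meets $B$ outside $r_1,r_2$. So if the lemma fails, there are such sections $S_\lambda$ for a sequence $\lambda\to0$. We may assume that they converge to a divisor $S_0$, which is the sum of a section $s_0$ and some fibres. Every isolated point of $S_0\cap B_0'$ is a limit of points of $S_\lambda\cap B_\lambda'$, hence is a node of $B_0'$.

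Suppose $S_0$ contains a fibre, with multiplicity $k>0$. Every smooth point of $B_0'$ on this fibre must lie on $s_0$. So the fibre passes through a node, and $s_0$ does not pass through this node. Let $g_\lambda$ be local equations of $S_\lambda$ there, converging to $u^k$.

For a small $\delta$, consider $g_\lambda(x,q/x)$ on the annulus $|q|/\delta\le|x|\le\delta$. Its winding numbers on the inner and outer circles are $-k$ and $k$, and all its zeros lie on the middle circle $|x|=|q|^{1/2}$. By Jensen's formula, $\log|g_\lambda|$ has the same mean on the two boundary circles. In the limit this says $k\log(|\varphi|\delta)=k\log\delta$, which is false.

Thus $S_0=s_0$, and the tangent lines of $S_\lambda$ converge to those of $S_0$. Now $S_\lambda$ meets the ample curve $B_\lambda'$, and is tangent to it at each common point. Hence $S_0$ passes through some node with tangent line $x+y=0$. In particular it is not a component of $B_0'$, and all its intersections with $B_0'$ are of this kind. Their number equals both $S_0\cdot\Gamma_1'=d$ and $S_0\cdot\Gamma_2'=2d-n$. So $d=n$, and $S_0$ passes through all $n$ nodes.

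A translate of $S_0$ by the covering group is tangent to $S_0$ at $n$ points, while $S_0^2=n$. Hence $S_0$ is invariant. It descends to a curve of class $C$ through $\{0,\kappa\}$ other than $\Gamma_1$, that is, to $C_\kappa$. In the coordinates $(\xi,\eta)\mapsto\{\xi,\kappa+\eta\}$ we have
$$C_\kappa=\{\eta=0\},\qquad \partial_x=(0,1),\qquad \partial_y=\tfrac\varphi2(1,1).$$
Since $\varphi\ne2$, the vector $\partial_x-\partial_y$ is not tangent to $C_\kappa$. This is a contradiction. ∎

From now on we fix $\lambda$ as in Lemmas 2.2 and 2.3.

## 3. From ruled surfaces to Godeaux surfaces

We write line bundles additively. Put $R=r_1+r_2$ and $N=N_{B/Z}$. For a line bundle $\mathcal M$ on $B$, the surjection $\rho^*\rho_*\mathcal M\to\mathcal M$ has kernel $\tau\mathcal M-R$. It embeds $B$ as a bisection of $W_0=\mathbb P(\rho_*\mathcal M)\to D$. The relative tangent bundle restricts on $B$ to $(1-\tau)\mathcal M+R$, so by adjunction the normal bundle is $(1-\tau)\mathcal M+2R$.

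Let $\mathcal P\subset B^7$ be the set of $(b_1,\dots,b_7)$ with
$$\rho(b_1)+\dots+\rho(b_7)\sim \operatorname{Nm}_\rho(N+2R).$$
At a general point, any six of the $b_i$ are local coordinates on $\mathcal P$, and the tangent space is $\sum dz(b_i)=0$. The kernel of the norm is $(1-\tau)\operatorname{Pic}B$ **[Mu]**. So for each point of $\mathcal P$ there is an $\mathcal M$ with
$$(1-\tau)\mathcal M+2R-\sum b_i=-N.\tag{3.1}$$

Take a very general point of $\mathcal P$, and let $w:W\to D$ be the blow-up of $W_0$ at $b_1,\dots,b_7$. The proper transform of $B$, again written $B$, has normal bundle $-N$ and meets every component of every fibre. The divisor $K_W+B$ is the pull-back of a divisor of degree one on $D$. The fibres through $r_1,r_2$ are smooth.

**Proposition 3.1.** *The normal crossing surface $V=Z\cup_BW$ is the central fibre of a proper family $t:\mathcal X\to\mathbb D$ with smooth total space. The nearby fibres $X_t$ satisfy $H^2(X_t,T_{X_t})=0$.*

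*Proof.* By (3.1), $V$ is $d$-semistable. By **[KN]**, Section 2, such a smoothing exists if $H^2(V,\mathcal T)=0$, where $\mathcal T$ is the logarithmic tangent bundle. The second assertion then follows by semicontinuity. There is an exact sequence
$$0\to\mathcal T\to T_Z(-\log B)\oplus T_W(-\log B)\to\mathcal A\to0,$$
where $\mathcal A$, the Atiyah algebra of $N$, is an extension of $T_B$ by $\mathcal O_B$. On either surface, $\Omega^1(\log B)\otimes K$ has no sections on a general fibre, so the middle term has no $H^2$. It remains to show that the first-order deformations of $(Z,B)$ and $(W,B)$ span $H^1(\mathcal A)$.

Moving the seven points $b_i$ freely along $B$ gives all of $H^1(\mathcal O_B)$. By the construction of $W$, every deformation of $(B,\tau)$ extends to $(W,B)$. This gives the invariant part of $H^1(T_B)$. It is the hyperplane annihilated by the quadratic differential $dz\cdot\omega^-$, where $\omega^-$ is a nonzero anti-invariant form.

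Pushing forward the adjunction sequence shows that $Z$ is the projective bundle of $a_*\mathcal O(K_Z+B)=\ker(\pi_*K_B\to K_E)$. So every deformation of $\pi$ extends to $(Z,B)$. Moving one branch point of $\pi$ gives the Schiffer variation at a zero of $du$. It pairs with a quadratic differential by evaluation at that zero. In genus two, forms with a common zero are proportional, so by Lemma 2.2(i) the differential $dz\cdot\omega^-$ does not vanish there. This supplies the missing direction. ∎

**Proposition 3.2.** *We have $K_{X_t}^2=\chi(\mathcal O_{X_t})=1$ and $\pi_1(X_t)=\mathbb Z/m\mathbb Z$.*

*Proof.* First,
$$K_{X_t}^2=(K_Z+B)^2+(K_W+B)^2=1,\qquad \chi(\mathcal O_V)=0+0-\chi(\mathcal O_B)=1.$$

Topologically, $X_t$ is obtained by removing tubular neighbourhoods of $B$ from $Z$ and $W$ and gluing the boundaries. A meridian of $B$ bounds a disc in an exceptional curve of $W$. By van Kampen's theorem, $\pi_1(X_t)$ is therefore the pushout of $\pi_1(E)\leftarrow\pi_1(B)\to\pi_1(D)$. The second map is onto, so this group is $H_1(E)/\pi_*(\ker\rho_*)$.

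The involution exchanges the summands of $H_1(B)=H_1(\Gamma_1)\oplus H_1(\Gamma_2)$, so $\ker\rho_*=(1-\tau)H_1(\Gamma_1)$. Hence the group is $\mathbb Z[\varphi]/(1-\varphi)$, which is $\mathbb Z/m\mathbb Z$ by (2.1). ∎

## 4. Sections

Put $P=\{r_1,r_2\}\cup\{b_i,\tau b_i:1\le i\le7\}\subset B$.

The étale sections in the next two lemmas fall into countably many types, according to the cover, the degree and the intersection multiplicities with $B'$. Each type occurs on a constructible subset of $\mathcal P$. So it suffices to show that no type occurs on a whole open set. The argument by moving points is in the spirit of **[X]**.

**Lemma 4.1.** *No étale section of $Z$ meets $B'$ only over $P$, with even multiplicities over $r_1,r_2$.*

*Proof.* Let $S$ be such a section, and let $\alpha_i$ be the sum of its intersection multiplicities over $b_i$ and $\tau b_i$. We may assume that $\alpha_6,\alpha_7$ are the two smallest.

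Suppose $\alpha_6+\alpha_7>0$. Moving only $b_6$ and $b_7$, we get a section $\tilde S\equiv S$ different from $S$. Two smooth curves which meet $B'$ with multiplicity $k$ at a point meet each other there with multiplicity at least $k$. Hence $S^2\ge S\cdot B'-\alpha_6-\alpha_7$. By (2.3),
$$d\le\alpha_6+\alpha_7\le\tfrac27(3d-n)<d.$$
This contradiction shows that $\alpha_7=0$.

Now move only $b_i$ and $b_7$. The image of $S$ in $Z$ cuts on $B$ the divisor $kb_i+k'\tau b_i$ plus a fixed divisor, where $k+k'=\alpha_i$. Its class stays in one coset of $\pi^*\operatorname{Pic}^0E$. Let $\omega\ne0$ be a holomorphic form on $B$ whose trace under $\pi$ is zero. Abel's theorem gives $k\omega+k'\tau^*\omega=0$. The form $\omega$ is orthogonal to $du$ and $\tau^*$ is unitary, so $\omega$ is not an eigenvector. Thus $\alpha_i=0$ for all $i$, contradicting Lemma 2.3. ∎

**Lemma 4.2.** *No étale section of $W\to D$ is disjoint from the preimage of $B$.*

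*Proof.* Let $D'\to D$ be the cover, with group $G$. Put $B'=B\times_DD'$ and choose lifts $b_i'$ of the $b_i$. The image of the section in $W_0\times_DD'$ cuts on $B'$ a divisor $\sum k_{i,g}\,gb_i'$. Its class differs from the pull-back of $\mathcal M$ by a class coming from $D'$. Applying $1-\tau$ to this relation and to (3.1), we get
$$\sum_{i,g}(2k_{i,g}-1)(1-\tau)gb_i'\sim-(1-\tau)N'.$$
The right side does not depend on the $b_i$.

Put $\gamma_i=\sum_g(2k_{i,g}-1)g^*$, and let $\omega$ be a $\tau$-anti-invariant holomorphic form on $B'$. Differentiating along $\mathcal P$, we see that the value of $\gamma_i\omega/dz$ at $b_i'$ is independent of $i$. As $b_1$ and $b_2$ move independently, $\gamma_1\omega/dz$ is constant. Being anti-invariant, it is zero.

The anti-invariant forms are the sections of the pull-back to $D'$ of a line bundle of degree one on $D$. So they form the regular representation of $G$, and $\gamma_1=0$ in the group ring. This is absurd, because its coefficients are odd. ∎

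The next proof uses a maximal disc, as in Hopf's boundary lemma and in the theory of expansive actions **[BL]**.

**Proposition 4.3.** *Let $(\Sigma,h,P_\Sigma)$ be $(Z,a,P)$ or $(W,w,\emptyset)$, and write the base of $h$ as $\mathbb C/\Lambda$. Let $s:\mathbb C\to\Sigma$ be a holomorphic map with bounded derivative, such that $h\circ s$ is the covering map and $s(\mathbb C)\cap B\subset P_\Sigma$. Then $s$ is invariant under a subgroup of finite index in $\Lambda$, so it comes from an étale section.*

*Proof.* Let $\mathcal S$ be the closure of the set of $\Lambda$-translates of $s$ under locally uniform convergence. It is compact, and we must show that it is finite. No member lies in $B$, which has genus two. So by Hurwitz's theorem all members meet $B$ only in $P_\Sigma$. Their images lie in a compact subset of the open set $\Sigma^\circ$ where $h$ is smooth.

The bundle $K_\Sigma+B$ has a metric whose curvature dominates the pull-back of a flat Kähler form on the base. The diagonal in the fibre square of $\Sigma^\circ$ is a divisor with normal bundle $-K_\Sigma$. Let $\delta$ and $\beta$ be the canonical sections of $\mathcal O(\mathrm{diag})$ and $\mathcal O(B)$. Give $\mathcal O(\mathrm{diag})\otimes\mathrm{pr}_1^*\mathcal O(-B)$ a metric which restricts on the diagonal to the dual of the metric above. For $s_1\ne s_2$ in $\mathcal S$ put
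$$v=\log|\delta(s_1,s_2)/\beta(s_1)|.$$

We claim that there are $\varepsilon,c_1,c_2>0$ such that, if $\operatorname{dist}(s_1,s_2)\le\varepsilon$ on $\mathbb D(\zeta,1)$, then near $\zeta$
$$\Delta v\ge4c_1,\qquad \log\operatorname{dist}(s_1,s_2)-c_2\le v\le c_2.\tag{4.1}$$
By compactness, it suffices to check this when $\zeta$ is bounded and $s_1,s_2$ are close to a given $s_0\in\mathcal S$. The zeros of $\beta(s_j)$ lie in a fixed discrete set, the preimage of $h(P_\Sigma)$. So on a given compact set the three maps meet $B$ at the same points, with the same multiplicities. As in Lemma 4.1, it follows that $\delta(s_1,s_2)/\beta(s_1)$ is holomorphic there.

This quotient is a section of a bundle whose curvature is close to that of $-s_0^*(K_\Sigma+B)$, which gives the first inequality. The lower bound for $v$ is clear. The upper bound follows from the maximum principle on a small circle avoiding the discrete set. This proves (4.1).

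Suppose $\mathcal S$ is infinite. Then there is a sequence of pairs $s_1\ne s_2$ with both members converging to the same limit. If $\operatorname{dist}(s_1,s_2)\le\varepsilon$ on $\mathbb D(0,r)$, then $v-c_1|\zeta|^2$ is subharmonic on $\mathbb D(0,r-1)$, and so
$$v(\zeta)\le c_2-c_1\big((r-1)^2-|\zeta|^2\big)\le c_2-c_1(2r-3)\quad\text{for }|\zeta|\le r-2.\tag{4.2}$$
Hence each pair has a largest such $r$, and a point $\zeta_0$ with $|\zeta_0|=r$ where the distance equals $\varepsilon$. Along our sequence $r\to\infty$.

Translate $\zeta_0$ into a fundamental domain of $\Lambda$ and pass to a limit. We obtain two members of $\mathcal S$ which differ at one point. By (4.2) they coincide on a half-plane. This contradicts the identity theorem. ∎

## 5. Limits of discs

The conormal bundle of $W$ in $\mathcal X$ is $\mathcal O_W(B)$. It is ample and generated relative to $w$, and $R^1w_*\mathcal O_W(kB)=0$ for $k\ge0$. By Fujiki's criterion **[F]** there is a contraction $c:\mathcal X\to\mathcal Y$ which restricts to $w:W\to D$ and is an isomorphism elsewhere. By the theorem on formal functions, $R^1c_*\mathcal O(-kW)=0$ for $k\ge0$.

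It follows that the ideal of $D$ in $\mathcal Y$ generates $\mathcal O(-W)$. It also follows that the central fibre $Y$ of $\mathcal Y$ is $Z$ with each $b\in B$ glued to $\tau b$. The local holomorphic functions on $Y$ are those on $Z$ whose restriction to $B$ is $\tau$-invariant.

Let $\sigma_Z,\sigma_W$ be the canonical sections of $\mathcal O(Z),\mathcal O(W)$, with metrics such that $|\sigma_Z||\sigma_W|=|t|$ and $|\sigma_Z|\le1$. Put $H=-\log|\sigma_Z|$. On $X_t$ we have
$$0\le H=\log|\sigma_W/t|\le-\log|t|+O(1).\tag{5.1}$$

Call the points of $B\setminus P$, and their images in $D$, *ordinary*. Near the fibre of $w$ over an ordinary point $p$, the surface $Z$ has two disjoint branches $Z^\pm$. The divisors $W+2Z^\pm$ have degree zero on this fibre, so they are principal near it. This gives functions $x,y$ near $p$ in $\mathcal Y$, unrelated to those of Section 2, with
$$xy=t^2,\qquad H=\big|\log|x/t|\big|+O(1).\tag{5.2}$$
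On one sheet of $Y$ at $p$, the function $y$ vanishes and $x$ is an equation of $B$. On the other sheet the roles are exchanged.

A fibre of $a$ is *special* if it is tangent to $B$ or contains some $b_i$ or $\tau b_i$. We claim:

(5.3) *Each special fibre contains exactly two ordinary points of $B$, and their images under $\tau$ lie on no special fibre.*

For the tangent fibres, this follows from Lemma 2.2 and the generality of the $b_i$. For the others, let $b\in B$ be general and let $b^*\ne b$ lie in the same fibre. Since any two of the $b_i$ are independent, we need only $\pi\tau\ne\pi$ and $\pi(\tau b^*)\ne\pi(\tau b)$. Both follow from Lemma 2.2(i): as $\deg\pi$ is prime, it implies that $(\pi,\pi\tau)$ is birational onto its image.

Let $A\subset Y$ be the union of the images of the special fibres. Below, $t_n\to0$ is a sequence of nonzero numbers, and convergence is locally uniform convergence in $\mathcal Y$ unless stated otherwise. A sequence of maps *tends to $A$* if its distance from $A$ tends to zero locally uniformly.

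**Lemma 5.1.** *Suppose $g_n:\mathbb D\to X_{t_n}$ converges to a map $g$ whose image is not contained in $D$. Then the lift of $g$ to $Z$ meets $B$ only in $P$, and with even multiplicities at $r_1,r_2$. If an entire curve in a fibre of $a$ is locally such a limit, then the fibre is special.*

*Proof.* By (5.2), $x\circ g_n$ and $y\circ g_n$ have no zeros. So Hurwitz's theorem excludes the ordinary points.

Suppose the lift meets $B$ at $r_i$ with multiplicity $k$. On a small closed disc, both the lift and $g_n$, for large $n$, map into a tubular neighbourhood in $\mathcal X$ of the smooth fibre $\Gamma$ of $w$ through $r_i$. Their boundaries can be joined by a thin annulus disjoint from $W$. The resulting 2-cycle has intersection number $k$ with $W$, and it is homologous to a multiple of $\Gamma$. Since $W\cdot\Gamma=-2$, the number $k$ is even.

By Lemma 2.2, a fibre which is not special meets $B$ transversally, in two ordinary points and a third point which is ordinary or is some $r_i$. Place these points at $0,\infty,1$. The curve is then $e^f$, where the entire function $f$ takes no value in $2\pi i\mathbb Z$ simply. By Nevanlinna's theorem on totally ramified values, $f$ is constant. ∎

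We shall use the Brody–Zalcman lemma (**[Br]**, **[Z]**). If holomorphic maps $g_n$ with values in a compact set are not normal near $\zeta_0$, then a subsequence of rescalings $g_n(\zeta_n+\epsilon_n\zeta)$, with $\zeta_n\to\zeta_0$ and $\epsilon_n\to0$, converges to an entire curve. We call this curve a *bubble*.

**Lemma 5.2.** *There is a neighbourhood $U$ of $A$ in $\mathcal Y$ with the following properties.*

*(i) For $t\ne0$ there is no entire curve in $U\cap X_t$.*

*(ii) Every sequence $g_n:\mathbb D\to U\cap X_{t_n}$ has a subsequence which converges or tends to $A$.*

*Proof.* We first define a holomorphic map $\Phi=(\Phi_1,\Phi_2)$ on a neighbourhood of $A$ in $Y$. Near a special fibre in $Z$, let $\Phi_2=0$ and let $\Phi_1$ be an equation of the fibre pulled back from $E$. For the fibres through $b_i$ and $\tau b_i$, choose these equations to correspond under $\tau$ near $b_i$ and $\tau b_i$. This is possible because $\pi$ is unramified there.

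Let $b$ run over the ordinary points on special fibres. Near $\tau b$, let $\Phi_2$ be an equation of $B$ and let $\Phi_1$ extend $\Phi_1\circ\tau|_B$. By (5.3) these choices are consistent, and $\Phi$ descends to $Y$. Its zero set is $A$, and its level sets are finite unions of fibres and points.

For each $b$, name the functions (5.2) so that $y=0$ on the sheet through $b$. Rescale them so that $|x|\le3$ cuts out a small closed disc around $b$ in the special fibre, these discs being disjoint. By Siu's theorem **[Si]**, each disc has a Stein neighbourhood $O_b$ in $\mathcal Y$. The complement in $A$ of the discs $|x|\le\frac12$ has no compact component, so it has a Stein neighbourhood $O_0$. After shrinking, $\Phi$ extends to holomorphic maps $\Phi^b$ on $O_b$ and $\Phi^0$ on $O_0$.

Take $U$ thin. Let $\mu_b$ equal $\min(|x|,3)$ near the disc around $b$, and $3$ on the rest of $\overline U$. Then $\mu_b$ is continuous, and $-\log\mu_b$ is bounded and plurisubharmonic on $U\cap X_t$ for $t\neq0$. The sets $\{\mu_b<3\}$ are disjoint and relatively compact in the $O_b$. The set where all $\mu_b\ge1$ is relatively compact in $O_0$. Along an entire curve in $U\cap X_t$ every $\mu_b$ would be constant, so the curve would be relatively compact in a Stein space. This proves (i).

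Let $\tilde\Phi$ equal $\Phi^b$ where $\mu_b\le1$, and $\Phi^0$ elsewhere. For a real linear form $l$ on $\mathbb C^2$, consider on $U\cap X_t$ the plurisubharmonic functions
$$l\Phi^b+|t|^{3/4}|x|^{-1/4}\quad(\mu_b\le2),\qquad l\Phi^0+|t|^{3/4}(3/2)^{-1/4}\quad(\text{all }\mu_b\ge1).$$
On the overlap $1\le|x|\le2$ we have $\Phi^b-\Phi^0=O(t)$. So for small $t$ the first function is the larger near $|x|=1$, and the second is the larger near $|x|=2$. Taking the maximum on the overlaps gives a plurisubharmonic function on $U\cap X_t$. It differs from $l\tilde\Phi$ by $O(|t|^{1/4})$, because $|t|^{3/4}|x|^{-1/4}=|ty|^{1/4}$.

Apply this to $l$ and $-l$. On each smaller disc, $\tilde\Phi\circ g_n$ then differs by $o(1)$ from the Poisson integral of its boundary values. So a subsequence converges to a harmonic map $\Psi:\mathbb D\to\mathbb C^2$. If $\Psi\equiv0$, then $g_n$ tends to $A$.

Assume $\Psi\not\equiv0$. A bubble at $\zeta_0$ lies in the level set $\Phi=\Psi(\zeta_0)$, hence in a fibre. This fibre is special by Lemma 5.1, so $\Psi(\zeta_0)=0$. We may therefore assume that $g_n$ converges to a map $g$ on $\{\Psi\ne0\}$. The harmonic map $\Psi=\Phi\circ g$ is holomorphic there, hence everywhere, and its zeros are isolated.

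Suppose there is a bubble at a zero $\zeta_0$, in a special fibre with ordinary points $b,b'$. The zero sets of $\mu_b\circ g$ and $\mu_{b'}\circ g$ are disjoint analytic subsets of the connected set $\{\Psi\ne0\}$. So one of them, say the first, is discrete, and $\mu_b\circ g>0$ on some circle around $\zeta_0$. By the maximum principle, the functions $\mu_b\circ g_n$ have a common positive lower bound inside this circle. The bubble then omits a neighbourhood of $b$ in $\mathbb P^1$, which is impossible. Hence the sequence is normal. ∎

A *linear map* $\mathbb C\to D$ is one induced by a nonconstant affine function. Its *speed* is the modulus of its derivative.

**Lemma 5.3.** *Suppose $g_n:\mathbb C\to X_{t_n}$ converges to a linear map $\ell$. Let $M_n\to\infty$, and assume that $H\circ g_n\le(1+o(1))M_n$ on each compact set. Then $H\circ g_n/M_n\to0$ locally uniformly.*

*Proof.* If $h_j$ are local generators of the ideal of $D$, then $H=\log\max|h_j/t|+O(1)$ by (5.1). So $H\circ g_n$ is locally subharmonic up to a uniformly bounded error. After passing to a subsequence, $H\circ g_n/M_n$ converges in $L^1_{\rm loc}$ to a subharmonic function on $\mathbb C$ with values in $[0,1]$. This function is a constant $\gamma$. By Hartogs' lemma it suffices to prove that $\gamma=0$.

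Over the ordinary points, (5.2) shows that $H\circ g_n$ is locally the absolute value of a harmonic function, up to a bounded error. So the convergence is locally uniform there. Take a small circle around a point which $\ell$ maps to $\rho(r_1)$. If $\gamma>0$, then $H\circ g_n\to\infty$ on the circle, so its image in $\mathcal X$ approaches $Z\cap W=B$. It follows that a simple loop around the branch point $\rho(r_1)$ lifts to a closed loop in $B$. This is a contradiction. ∎

## 6. Hyperbolicity

**Theorem 6.1.** *For all small $t\ne0$, the surface $X_t$ is a Kobayashi hyperbolic numerical Godeaux surface with fundamental group $\mathbb Z/m\mathbb Z$.*

*Proof.* Since $K^2=1$, the surface $X_t$ is projective. If it is hyperbolic, it has no rational curves, so it is minimal and of general type. Proposition 3.2 then gives $q=p_g=0$.

Suppose that $X_{t_n}$ is not hyperbolic for a sequence $t_n\to0$. By Brody's theorem there are entire curves $f_n:\mathbb C\to X_{t_n}$, each with bounded derivative. We pass to subsequences freely.

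*Step 1: normalization.* Cover $Y$ by $U$ and finitely many open sets, each relatively compact in a Stein open subset of $\mathcal Y$. Let $R_n(\zeta)$ be the supremum of the $r$ for which $f_n(\mathbb D(\zeta,r))$ lies in one member of the cover. It is finite by Lemma 5.2(i), and it has a positive lower bound for each $n$. After affine changes of variable we may assume that $\inf R_n=1$ and $R_n(0)<2$.

By Montel's theorem, Lemma 5.2(ii) and the identity theorem, we have:

(6.1) *Every sequence of translates $f_n(\cdot+\zeta_n)$ has a subsequence which converges on $\mathbb C$ or tends to $A$.*

Call the maps obtained in the first case *limits*. Translates of limits are limits. By a diagonal argument, the alternative (6.1) also holds for any sequence of limits. Since $R_n(0)<2$, we may assume that $f_n$ itself converges to a limit which is neither constant nor contained in $A$.

*Step 2: a limit $g$ which is neither constant nor contained in $A$ is a linear map.* Suppose first that $g(\mathbb C)\subset D$. The set $A\cap D$ is finite, so (6.1) shows that the translates of $g$ form a normal family. Thus $g'$ is bounded and $g$ is linear.

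Otherwise $g$ lifts to a map $s:\mathbb C\to Z$. By Lemma 5.1, $a\circ s$ is not constant. The preimage of $A$ in $Z$ has finite image under $a$, and $Z\to Y$ is finite. So (6.1) shows that the translates of $a\circ s$ are normal, and $a\circ s$ is affine. Then no sequence of translates of $g$ tends to $A$. Hence the translates of $s$ are normal, and $s$ has bounded derivative. By Lemma 5.1 and Proposition 4.3, $s$ comes from an étale section of the kind excluded by Lemma 4.1.

*Step 3: $f_n$ follows $D$ on a large disc.* Let $\alpha$ be the speed of $\lim f_n$. Put $L_n=-\log|t_n|$ and $\eta_n=|t_n|^{1/2}$.

Let $\Omega_n$ be the set of $\zeta$ such that, on $\mathbb D(\zeta,1)$, the map $f_n$ is within $\varepsilon_0$ of a linear map of speed at least $\alpha/4$. We take $\varepsilon_0$ so small that such maps stay away from the constant maps and from the maps into $A$. By Step 2, for any $\zeta_n\in\Omega_n$, a subsequence of $f_n(\cdot+\zeta_n)$ converges to a linear map. Lemma 5.3 with $M_n=L_n$, together with (5.1), now gives for large $n$
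$$|\sigma_W\circ f_n|\le\eta_n\quad\text{within distance 1 of }\Omega_n.\tag{6.2}$$

Choose finitely many local holomorphic retractions $z_j$ of $\mathcal Y$ onto $D$. Average them, using a partition of unity and the flat structure of $D$, to get a smooth retraction $\varrho$ of a neighbourhood of $D$. On $\Omega_n$ and nearby, put
$$e_n=|\partial(\varrho\circ f_n)/\partial\zeta|.$$
The convergence just noted has two consequences for large $n$. The functions $e_n$ lie between two fixed positive constants on $\Omega_n$. And if $\zeta\in\Omega_n$ and $e_n(\zeta)\ge\alpha/2$, then $\mathbb D(\zeta,2)\subset\Omega_n$.

The differences $z_j-z_k$ vanish on $D$. By (6.2) and Cauchy's estimates, $\varrho\circ f_n$ differs locally from the holomorphic map $z_j\circ f_n$ by $O(\eta_n)$ in $C^3$. So the function
$$v_n=\log\Big(\sup_{\Omega_n}e_n\Big)-\log e_n$$
satisfies $v_n\ge0$ and $\Delta v_n=O(\eta_n)$ on $\Omega_n$.

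We have $0\in\Omega_n$ and $e_n(0)\to\alpha$. So if $\zeta\in\Omega_n$ and $v_n(\zeta)\le\frac12$, then $\mathbb D(\zeta,2)\subset\Omega_n$. Harnack's inequality then gives
$$v_n\le c_3(v_n(\zeta)+\eta_n)\quad\text{on }\mathbb D(\zeta,1),$$
with $c_3\ge1$ independent of $n$. Choose $\zeta_n\in\Omega_n$ with $v_n(\zeta_n)\le\eta_n$. By induction, the disc $\mathbb D(\zeta_n,k)$ lies in $\Omega_n$ and $v_n\le(2c_3)^k\eta_n$ on it, as long as this bound is at most $\frac12$. Hence there is a constant $c_4>0$ with
$$\overline{\mathbb D}(\zeta_n,c_4L_n)\subset\Omega_n.$$

*Step 4: a section of $W$.* Let $\zeta_n'$ maximize
$$(1+H(f_n(\zeta)))\exp\big(-|\zeta-\zeta_n|/\sqrt{L_n}\big)$$
on this closed disc. The maximum is at least $1$, so (5.1) gives $|\zeta_n'-\zeta_n|=O(\sqrt{L_n}\log L_n)$. Thus the distance from $\zeta_n'$ to the boundary of the disc tends to infinity.

Put $g_n=f_n(\cdot+\zeta_n')$ and $M_n=1+H(g_n(0))$. Then $H\circ g_n\le(1+o(1))M_n$ on each compact set, and we may assume that $g_n$ converges to a linear map $\ell$. If $M_n\to\infty$, Lemma 5.3 gives a contradiction at the origin. So we may assume that $M_n\le M$ for all $n$.

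Now regard $g_n$ as a map to $\mathcal X$. A bubble would lie in a fibre of $w$ and in $\{H\le M\}$. It would be relatively compact in the complement of $B$ in that fibre, which is an affine curve. So there are no bubbles, and $g_n$ converges in $\mathcal X$ to a map
$$s:\mathbb C\to W\cap\{H\le M\},\qquad w\circ s=\ell.$$
For the same reason the translates of $s$ are normal, so $s$ has bounded derivative. By Proposition 4.3, $s$ comes from an étale section disjoint from $B$. This contradicts Lemma 4.2. ∎

## 7. Comparison with other Godeaux surfaces

Let $X$ be one of the surfaces of Theorem 6.1. It has no rational curves, so $K_X$ is ample. By Proposition 3.1, its Kuranishi space is smooth of dimension $10\chi-2K^2=8$. Let $\mathfrak M_m$ be the irreducible component of the moduli space which contains $X$. For $m\ge2$, this is the whole moduli space of numerical Godeaux surfaces with torsion $\mathbb Z/m\mathbb Z$, since that space is irreducible (**[M]**, **[R]**, **[DR]**).

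**Corollary 7.1.** *The hyperbolic surfaces form a nonempty subset of $\mathfrak M_m$ which is open in the classical topology. There is an $\epsilon>0$ such that, on a very general surface in $\mathfrak M_m$, every irreducible curve $\Gamma$ of geometric genus $g$ satisfies*
$$2g-2\ge\epsilon\,K\cdot\Gamma>0.$$

*Proof.* Hyperbolicity is open in smooth compact families **[Br]**. The inequality holds on $X$, for some $\epsilon>0$, because hyperbolic projective manifolds are algebraically hyperbolic **[De]**. Summing over components, we see that $X$ carries no stable map of genus $g$ and canonical degree $d>0$ with $2g-2<\epsilon d$. Among the surfaces with ample canonical class, the existence of such a stable map is a Zariski closed condition for each $(g,d)$. We remove these countably many proper subvarieties. ∎

Theorem 1.1 of **[GHX]** states that all entire curves on a smooth projective surface of general type lie in one proper algebraic subset. Each of them then lies in a rational or elliptic curve. Together with Corollary 7.1 this gives the following.

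**Corollary 7.2.** *Granting that theorem, a very general surface in each $\mathfrak M_m$ is Kobayashi hyperbolic. In particular, this holds for a very general numerical Godeaux surface with any given nontrivial torsion group.*

**Remark 7.3.** For $m=1$, Freedman's classification shows that $X$ is a hyperbolic surface homeomorphic to a del Pezzo surface of degree one.

**Remark 7.4.** The Craighero–Gattazzo surface shows that a simply connected Godeaux surface with ample canonical class need not be hyperbolic. The strongest statement one can expect is that the hyperbolic surfaces form a dense Zariski open subset of the moduli space. We have not proved Zariski openness, nor have we shown that $\mathfrak M_1$ contains the Barlow or Craighero–Gattazzo surfaces.
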